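\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand\Ee{\mathbb{E}}
\newcommand\Pp{\mathbb{P}}
\newcommand\nat{\mathbb{N}}
\newcommand\real{{\mathbb{R}}}
\newcommand\comp{{\mathbb{C}}}
\newcommand\rn{{\mathbb{R}^n}}
\newcommand\I{\mathbf{1}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

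\begin{document}

\title[One-sided Liouville theorems for L\'evy generators]{\bfseries On the one-sided and two-sided Liouville properties of L\'evy generators for arbitrary submultiplicative bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $\Lcal_\psi$ be the generator of a L\'evy process and $g$ any locally bounded submultiplicative function which is integrable against the tail of the L\'evy measure. We give necessary and sufficient conditions, in terms of the zeros of the characteristic exponent, for all solutions of $\Lcal_\psi f=0$ with $|f|\leq g$, or merely with $f\geq -g$, to be entire functions of exponential type zero. No Beurling--Domar condition is needed. For subexponential $g$ we also extend Deny's representation from positive solutions to solutions $f\geq -g$. For polynomial $g$ this gives a formula of L\'evy--Khintchine type and a sharp bound on the degree.
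\end{abstract}

\maketitle

A harmonic function on $\rn$ which is bounded from below by a polynomial is itself a polynomial. This classical statement contains the Liouville theorems for bounded, for positive and for polynomially bounded harmonic functions. For generators of L\'evy processes these three special cases are known. We prove their common generalization, and we allow any submultiplicative function in place of the polynomial.

Let $(X_t)_{t\geq 0}$ be a \textbf{L\'evy process} in $\rn$. Its \textbf{characteristic exponent} $\psi$, defined by $\Ee\,\eup^{\iup\xi\cdot X_t}=\eup^{-t\psi(\xi)}$, is given in terms of the L\'evy triplet $(\ell,Q,\nu)$ by
\begin{gather}\label{e-lk}
    \psi(\xi) = -\iup \ell\cdot\xi + \frac 12 Q\xi\cdot\xi + \int_{y\neq 0}\left(1-\eup^{\iup\xi\cdot y}+\iup\xi\cdot y\,\I_{\{|y|<1\}}\right)\nu(dy).
\end{gather}
The generator $\Lcal_\psi$ is the Fourier multiplier operator with symbol $-\psi$, and its adjoint is $\Lcal_\psi^*=\Lcal_{\overline\psi}$. As in \cite{GK}, a real function $f\in L^1_{\mathrm{loc}}(\rn)$ is a \textbf{weak solution} of $\Lcal_\psi f=0$ if
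\begin{gather*}
    f\,\Lcal_\psi^*\phi\in L^1(\rn)\quad\text{and}\quad\int f\,\Lcal_\psi^*\phi\,dx=0\quad\text{for all }\phi\in C_c^\infty(\rn).
\end{gather*}
Formula \eqref{e-lk} defines $\psi(\xi-\iup\eta)$ whenever $\int_{|y|\geq 1}\eup^{\eta\cdot y}\,\nu(dy)<\infty$; the dot product is bilinear on $\comp^n$. We write $\{\psi=0\}$ for the set of real zeros, and
\begin{gather*}
    \Lambda:=\{\eta\in\rn \mid \psi(-\iup\eta)\text{ is defined and equals }0\}.
\end{gather*}

A \textbf{weight} is a measurable, locally bounded function $g:\rn\to[1,\infty)$ which is submultiplicative, i.e.\ $g(x+y)\leq cg(x)g(y)$. Our standing assumption is the moment condition
\begin{gather}\label{e-mom}
    \int_{|y|\geq 1} g(y)\,\nu(dy)<\infty .
\end{gather}
It allows us to define
\begin{gather*}
    K_g:=\Big\{\eta\in\rn \;\Big|\; \sup_{x}\frac{\eup^{\eta\cdot x}}{g(x)}<\infty\Big\},\qquad
    Z_g:=\{\zeta\in\rn-\iup K_g \mid \psi(\zeta)=0\}.
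\end{gather*}
We have $K_g=\{0\}$ exactly if $g$ is \textbf{subexponential}, i.e.\ $\log g(x)=o(|x|)$, and then $Z_g=\{\psi=0\}$. Finally, $\Ecal_s$ denotes the set of functions which coincide a.e.\ on $\rn$ with an entire function $F$ of \textbf{exponential type} at most $s$, that is, $\limsup_{|z|\to\infty}|z|^{-1}\log|F(z)|\leq s$ in $\comp^n$. For general weights, $\Ecal_0$ takes the place of the polynomials.

\begin{theorem*}[Liouville]
    Let $\Lcal_\psi$ be the generator of a L\'evy process and $g$ any weight satisfying \eqref{e-mom}.
    \begin{enumerate}
    \item Every weak solution of $\Lcal_\psi f=0$ with $|f|\leq g$ is in $\Ecal_0$ if, and only if, $Z_g=\{0\}$.
    \item Every weak solution of $\Lcal_\psi f=0$ with $f\geq -g$ is in $\Ecal_0$ if, and only if, $Z_g=\{0\}$ and $\Lambda=\{0\}$.
    \item If $g(x)=(1+|x|)^\beta$, $\beta\geq 0$, and $\{\psi=0\}=\Lambda=\{0\}$, then every weak solution $f\geq -g$ is a polynomial of degree at most $2\lfloor\beta\rfloor$.
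    \end{enumerate}
\end{theorem*}
We can also describe what happens if $\Lambda\neq\{0\}$. If $g$ is subexponential and $\{\psi=0\}=\{0\}$, then every solution $f\geq -g$ is a positive mixture of the exponentials $\eup^{\lambda\cdot x}$, $\lambda\in\Lambda$, up to an entire function of arbitrarily small type; see Theorems~\ref{t-rep} and~\ref{t-poly}.

The criterion $\{\psi=0\}=\{0\}$ for bounded solutions is due to Berger and Schilling \cite{BS} and, in terms of the triplet, to Alibaud \emph{et al.}~\cite{ADEJ}. It is also shown in \cite{BS} that, under \eqref{e-mom}, solutions with $0\leq f\leq g$ are constant if $\{\psi=0\}=\Lambda=\{0\}$. Later work went in two directions. For \emph{positive} solutions, Grzywny and Kwa\'snicki \cite{GK} removed the upper bound and proved that all of them are mixtures of exponentials. This is the case $g\equiv 1$ of part b) and of Theorem~\ref{t-rep}. For \emph{signed} solutions the known results restrict the size of $|f|$. Following K\"uhn \cite{kuehn}, part a) was proved for polynomially bounded weights in \cite{BSS,GK}, and by Berger, Schilling, Shargorodsky and Sharia \cite{BSSS} for weights satisfying the Beurling--Domar condition $\sum_{l\geq 1} l^{-2}\log g(lx)<\infty$, $x\in\rn$. The paper \cite{BSSS} treats general Fourier multipliers, and in that class the Beurling--Domar condition is in a sense optimal, because of results of Kaneko \cite{kaneko}. Part a) shows that L\'evy generators do not need it: weights such as $\exp(|x|/\log(\eup+|x|))$ and exponentially growing weights are covered. Parts b) and c) contain no upper bound on $f$, and to our knowledge they are new for every unbounded weight. The moment condition cannot be omitted, since \cite{GK} contains a generator with $\{\psi=0\}=\{0\}$ and a non-constant solution which grows more slowly than every power. (There are also two-sided results in \cite{GK} in which \eqref{e-mom} is traded for regularity of $\psi$ or $\nu$; these are not contained in ours.)

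The proof has a probabilistic and an analytic half. After the preparations in Section~\ref{sec-gen}, we split off from $f$ a positive solution, so that the remainder grows slowly (Section~\ref{sec-prob}). In Section~\ref{sec-ana} we show that the remainder is entire. Here the maximum principle for the heat equation replaces the Wiener--Tauberian argument of \cite{BSS,BSSS,GK}. Exponentially growing weights on the line need a separate argument (Section~\ref{sec-one}). The main theorem is proved in Section~\ref{sec-liou}. Section~\ref{sec-notes} shows that its conclusions are sharp: the degree $2\lfloor\beta\rfloor$ is attained, and non-polynomial elements of $\Ecal_0$ occur even for $n=1$.

\section{General preparations}\label{sec-gen}

Since the equation is linear, we may multiply $g$ by a constant and assume $g(x+y)\leq g(x)g(y)$. We write $K=K_g$. For a finite measure $\sigma$ with total mass $\|\sigma\|$ we set
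\begin{gather*}
    \|\sigma\|_g:=\int g\,d\sigma,\qquad \sigma u(x):=\int u(x+y)\,\sigma(dy),\qquad \wt\sigma(\zeta):=\int\eup^{\zeta\cdot y}\,\sigma(dy).
\end{gather*}
Products, powers and exponentials of measures are taken with respect to \emph{convolution}, and $E_t[\sigma]:=\eup^{-t\|\sigma\|}\exp(t\sigma)$. Note that $\sigma g\leq\|\sigma\|_g\,g$ and $\|\sigma\sigma'\|_g\leq\|\sigma\|_g\|\sigma'\|_g$. Relations between functions hold Lebesgue a.e.; by Tonelli's theorem they are preserved by $u\mapsto\sigma u$. Constants $C$ may change from line to line and depend on all fixed data, including $f$, $\epsilon$ and $\delta$, but not on the running variables.

\begin{lemma}\label{l-weight}
    \textup{a)} The set $K$ is compact and convex, it contains $0$, and its support function is $H(x):=\lim_{t\to\infty}t^{-1}\log g(tx)\leq\log g(x)$. For every $\delta>0$ there is a finite set $F\subset K$ such that $g(x)\leq C\eup^{\delta|x|}\sum_{\eta\in F}\eup^{\eta\cdot x}$.

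    \textup{b)} If $\sigma\geq 0$ and $\|\sigma\|_g<\infty$, then $\wt\sigma$ is continuous on $K+\iup\rn$ and
    \begin{gather*}
        \limsup_{N\to\infty}\|\sigma^N\|_g^{1/N}\leq\max_{K}\wt\sigma .
    \end{gather*}
\end{lemma}
\begin{proof}
    a) The function $\log g\geq 0$ is subadditive and locally bounded, so $\log g(x)\leq c(1+|x|)$. By Fekete's lemma $H(x)$ exists and equals the infimum over $t>0$. Hence $H$ is sublinear, $0\leq H(x)\leq c|x|$, and $K=\{\eta\mid\eta\cdot x\leq H(x)\text{ for all }x\}$. This gives the first assertion. Take a finite $\delta'$-net $(\theta_j)$ of the unit sphere and $\eta_j\in K$ with $\eta_j\cdot\theta_j=H(\theta_j)$. If $t=|x|$ is large and $|x/t-\theta_j|\leq\delta'$, then
    \begin{gather*}
        \log g(x)\leq t(H(\theta_j)+\delta')+c(1+t\delta')\leq\eta_j\cdot x+(2c+1)\delta'|x|+c .
    \end{gather*}

    b) Continuity follows from $\eup^{\eta\cdot y}\leq g(y)$, $\eta\in K$. Let $M=\max_K\wt\sigma$ and let $\sigma'$ be the restriction of $\sigma$ to $\{|y|\leq R\}$. By a), $\|(\sigma')^j\|_g\leq C(\eup^{\delta R}M)^j$, and the binomial formula gives $\|\sigma^N\|_g\leq C(\eup^{\delta R}M+\|\sigma-\sigma'\|_g)^N$. Let $\delta\to 0$ and then $R\to\infty$.
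\end{proof}

Given a probability measure $\mu$, we call $f$ \textbf{$\mu$-harmonic} if $f,\mu|f|\in L^1_{\mathrm{loc}}$ and $\mu f=f$. The next lemma reduces our problem to such an equation. The idea to stop the process when it leaves a ball comes from \cite{GK}.

\begin{lemma}\label{l-red}
    There is some $q>0$ such that $\mu:=\int_0^\infty q\eup^{-qt}\,\Pp(X_t\in\cdot\,)\,dt$ satisfies $\|\mu\|_g<\infty$ and every weak solution $f\geq -g$ of $\Lcal_\psi f=0$ is $\mu$-harmonic.
\end{lemma}
\begin{proof}
    Let $T>0$ be the first exit time of $X$ from the unit ball, and
    \begin{gather*}
        a(dy):=\Ee\int_0^T q\eup^{-qt}\I_{\{X_t\in dy\}}\,dt,\qquad b(dy):=\Ee\big[\eup^{-qT};\,T<\infty,\,X_T\in dy\big].
    \end{gather*}
    The strong Markov property gives $\mu=a+b\mu$, hence $\mu=\sum_{k\geq 0}ab^k$. For $\phi\in C_c^\infty(\rn)$, Dynkin's formula applied to $y\mapsto\phi(x-y)$ reads
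    \begin{gather}\label{e-dyn}
        \phi*(a+b)-\phi=q^{-1}\Lcal_\psi^*(\phi*a),
    \end{gather}
    where $\phi*a\in C_c^\infty(\rn)$. For a test function $\varphi$, the function $\Lcal_\psi^*\varphi-\int_{|y|\geq 1}\varphi(\cdot-y)\,\nu(dy)$ is bounded and has compact support. Thus \eqref{e-mom} shows that $g$ is integrable against the right-hand side of \eqref{e-dyn}. Taking $\phi\geq 0$ and using $g(y)\leq g(x+y)g(-x)$, we get $\|b\|_g<\infty$. By dominated convergence we can fix $q$ so large that $\|b\|_g<1$. Then $\|\mu\|_g<\infty$.

    Integrating \eqref{e-dyn} against $f$ shows that $f$ is $(a+b)$-harmonic. Since $|f|\leq f+2g$, we have $(a+b)(|f|+g)\leq C(|f|+g)$, so the equation can be iterated. For $\mu_N:=\sum_{k<N}ab^k+b^N$ we obtain $\mu_Nf=f$ and $\mu_N|f|\leq f+2\|\mu_N\|_g\,g\leq f+Cg$. Hence $\mu|f|\in L^1_{\mathrm{loc}}$ and $ab^N|f|\to 0$ in $L^1_{\mathrm{loc}}$. As $a\neq 0$ is carried by the closed unit ball,
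    \begin{gather*}
        \|a\|\int_{|x|\leq R}b^N|f|\,dx\leq\int_{|x|\leq R+1}ab^N|f|\,dx\xrightarrow[N\to\infty]{}0,
    \end{gather*}
    and $\mu f=f$ follows.
\end{proof}

From now on $\mu$ is this measure, unless stated otherwise. By \cite[Theorem 25.17]{sato}, $\Ee\,\eup^{\Re\zeta\cdot X_t}$, $t>0$, is finite exactly if $\psi(-\iup\zeta)$ is defined, and then $\Ee\,\eup^{\zeta\cdot X_t}=\eup^{-t\psi(-\iup\zeta)}$. Therefore $\wt\mu(\zeta)=q/(q+\psi(-\iup\zeta))$ whenever $\wt\mu(\Re\zeta)<\infty$, and
\begin{gather*}
    \Lambda=\{\eta\in\rn\mid\wt\mu(\eta)=1\},\qquad \iup Z_g=\{\zeta\in K+\iup\rn\mid\wt\mu(\zeta)=1\}.
\end{gather*}
For a $\mu$-harmonic function $f\geq -g$ we always write $w:=|f|+g$. From $|f|\leq f+2g$ we get
\begin{gather}\label{e-iter}
    \mu^N|f|\leq f+2\|\mu^N\|_g\,g\leq 2\|\mu^N\|_g\,w,\qquad N\in\nat_0 .
\end{gather}

Positive solutions are described by the following result \cite[Th\'eor\`eme 3]{deny}. Its hypothesis is equivalent to $\wt\mu(\iup\xi)\neq 1$ for $\xi\neq 0$, which for our $\mu$ means $\{\psi=0\}=\{0\}$.

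\begin{theorem}[Deny]\label{t-deny}
    Let $\mu$ be a probability measure whose support generates a dense subgroup of $\rn$. Every $\mu$-harmonic $h\geq 0$ is of the form $h(x)=\int\eup^{\lambda\cdot x}\,\kappa(d\lambda)$ for a unique positive measure $\kappa$ on $\{\lambda\in\rn\mid\wt\mu(\lambda)=1\}$.
\end{theorem}
The integral is finite a.e., hence everywhere by convexity. In particular, $\kappa$ is finite.

The main results of the next two sections use the condition
\begin{gather}\label{e-P}
    \{\psi=0\}=\{0\}\quad\text{and}\quad\psi(-\iup\eta)>0\text{ for all }\eta\in K\setminus\{0\}.
\end{gather}
Its second half says that $\wt\mu<1$ on $K\setminus\{0\}$, and it is void for subexponential weights. For topological reasons, \eqref{e-P} is all we need if $n\geq 2$.

\begin{lemma}\label{l-top}
    If $n\geq 2$ and $Z_g=\{0\}$, then \eqref{e-P} holds.
\end{lemma}
\begin{proof}
    Clearly $\{\psi=0\}=\{0\}$, so $\Re\wt\mu(\iup\xi)<1$ for $\xi\neq 0$. Let $0\neq\eta\in K$. For small $t>0$, the function $v(\xi):=1-\wt\mu(t\eta+\iup\xi)$ has positive real part on the unit sphere. It has no zeros in $\rn$, so it has a continuous argument $\vartheta$. As the sphere is connected, we may assume that $|\vartheta|<\pi/2$ there. Since $v(-\xi)=\overline{v(\xi)}$, the function $\vartheta(\xi)+\vartheta(-\xi)$ is a constant in $2\pi\mathbb Z$, and this constant must be $0$. Thus $\vartheta(0)=0$, i.e.\ $\wt\mu(t\eta)<1$. Because $\wt\mu(t\eta)\neq 1$ for all $t\in(0,1]$, continuity gives $\wt\mu(\eta)<1$.
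\end{proof}

\section{A probabilistic decomposition}\label{sec-prob}

We attach labels to the steps of the $\mu$-random walk and sort its paths by the frequencies of the labels. The negative part of $f$ contributes very little on paths with atypical frequencies, so these paths produce a positive harmonic function. The technique goes back to Hausdorff's solution of the moment problem by Bernstein polynomials; for the use of exchangeability in the study of positive solutions see \cite{rao}.

Up to and including Proposition~\ref{p-split}, $\mu$ may be any probability measure with $\|\mu\|_g<\infty$. Write $\mu=\sum_{i\in I}a_i$ with finitely many measures $a_i\geq 0$. Let $\Sigma\subset\real^I$ be the simplex of probability vectors, with vertices $e_i$. For $\varphi:\real^I\to\real$ and $A\subset\Sigma$ we define, in multi-index notation, the measures
\begin{gather*}
    B_N[\varphi]:=\sum_{|\gamma|=N}\varphi\Big(\frac\gamma N\Big)\frac{N!}{\gamma!}\,a^\gamma,\qquad B_N\{A\}:=B_N[\I_A]\leq\mu^N .
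\end{gather*}

\begin{lemma}\label{l-bern}
    \textup{a)} $\mu B_N[\varphi]=B_{N+1}[\varphi^{(N)}]$, where $\varphi^{(N)}(z):=\sum_iz_i\,\varphi\big(z+\frac{z-e_i}{N}\big)$.

    \textup{b)} If $\alpha\in\nat_0^I$, $k=|\alpha|$ and $A':=\{(Nz+\alpha)/(N+k)\mid z\in A\}$, then
    \begin{gather*}
        a^\alpha B_N\{A\}\leq\sup_{z\in A}\prod_i\Big(z_i+\frac kN\Big)^{\alpha_i}\,B_{N+k}\{A'\}.
    \end{gather*}
\end{lemma}
\begin{proof}
    a) Compare the coefficients of $a^\gamma$, $\gamma=(N+1)z$. We have $(\gamma-e_i)/N=z+(z-e_i)/N$ and, if $\gamma_i\geq 1$, $N!/(\gamma-e_i)!=z_i\,(N+1)!/\gamma!$.

    b) For $|\gamma|=N$ the quotient of $N!/\gamma!$ and $(N+k)!/(\gamma+\alpha)!$ is at most $N^{-k}\prod_i(\gamma_i+k)^{\alpha_i}$.
\end{proof}

Fix an even function $\chi\in C_c^\infty(\real)$ which decreases on $[0,\infty)$ and satisfies $\I_{[-5,5]}\leq\chi\leq\I_{[-6,6]}$. Given $z^0\in\Sigma$, put $d(z):=\max_i|z_i-z_i^0|$ and $\chi_\epsilon(z):=\prod_i\chi((z_i-z_i^0)/\epsilon)$.

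\begin{proposition}\label{p-split}
    Let $f\geq -g$ be $\mu$-harmonic and let $\epsilon\in(0,1)$ be such that
    \begin{gather}\label{e-H}
        \sum_{N\geq 1}\big\|B_N\{d\geq\epsilon\}\big\|_g<\infty .
    \end{gather}
    Then $r_\epsilon:=\lim_NB_N[\chi_\epsilon]f$ exists, is $\mu$-harmonic and satisfies $|r_\epsilon|\leq Cw$, and $h_\epsilon:=f-r_\epsilon\geq 0$. For all $N\geq 1/\epsilon$,
    \begin{gather}
        B_N\{d\geq 3\epsilon\}|f|\leq Cw,\label{e-A}\\
        |r_\epsilon|\leq B_N\{d\leq 7\epsilon\}|f|+C\sum_{M>N}M^{-2}B_M\{4\epsilon\leq d\leq 7\epsilon\}|f|.\label{e-B}
    \end{gather}
    If \eqref{e-H} also holds for some $\epsilon'<\epsilon$, then $h_{\epsilon'}\geq h_\epsilon$.
\end{proposition}
\begin{proof}
    All integrals below converge absolutely by \eqref{e-iter}. Denote the terms in \eqref{e-H} by $s_N$. The lower bound on $f$ enters through the implication
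    \begin{gather}\label{e-low}
        0\leq\varphi\leq\I_{\{d\geq\epsilon\}}\text{ on }\Sigma\implies B_N[\varphi]f\geq -B_N[\varphi]g\geq -s_Ng,
    \end{gather}
    and harmonicity enters through Lemma~\ref{l-bern}.a), which gives
    \begin{gather}\label{e-step}
        B_N[\varphi]f-B_{N+1}[\varphi]f=B_{N+1}[\varphi^{(N)}-\varphi]f .
    \end{gather}
    Let $N\geq 1/\epsilon$ and $z\in\Sigma$. Then $\varphi^{(N)}(z)$ is an average of $\varphi$ over points which have barycentre $z$ and lie within $1/N\leq\epsilon$ of $z$ in the maximum norm.

    First take the convex, $1$-Lipschitz function $\varphi=(d-2\epsilon)^+$. By Jensen's inequality $0\leq\varphi^{(N)}-\varphi\leq\I_{\{d\geq\epsilon\}}$ on $\Sigma$. So \eqref{e-low} and \eqref{e-step} give $B_{N+1}[\varphi]f\leq B_N[\varphi]f+s_{N+1}g$, and hence $B_N[\varphi]f\leq Cw$ uniformly in $N$. Now \eqref{e-A} follows from
    \begin{gather*}
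        \epsilon B_N\{d\geq 3\epsilon\}|f|\leq B_N[\varphi](f+2g)\leq Cw+2s_Ng .
    \end{gather*}

    Next take $\varphi=\chi_\epsilon$. Taylor's formula shows $|\varphi^{(N)}-\varphi|\leq CN^{-2}\I_{\{4\epsilon\leq d\leq 7\epsilon\}}$ on $\Sigma$. By \eqref{e-step} and \eqref{e-A}, the $\mu$-harmonic functions $B_N[\chi_\epsilon]f$ converge, they are dominated by $Cw$, and \eqref{e-B} holds. The limit is $\mu$-harmonic by dominated convergence. Finally, \eqref{e-low} for $\varphi=1-\chi_\epsilon$ gives $h_\epsilon\geq 0$, and \eqref{e-low} for $\epsilon'$ and $\varphi=\chi_\epsilon-\chi_{\epsilon'}$ gives $h_{\epsilon'}\geq h_\epsilon$.
\end{proof}

\begin{lemma}\label{l-rem}
    Assume \eqref{e-P} and let $f\geq -g$ be $\mu$-harmonic. Suppose that $p_i:=\|a_i\|>0$ for all $i$, and put $\pi_i:=a_i/p_i$ and $z^0:=(p_i)_{i\in I}$. Then \eqref{e-H} holds for every $\epsilon\in(0,1)$ and, with $c_1:=1+8/\min_ip_i$,
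    \begin{gather}\label{e-rem}
        \pi^\alpha|r_\epsilon|\leq C\eup^{c_1\epsilon|\alpha|}\,w,\qquad\alpha\in\nat_0^I .
    \end{gather}
\end{lemma}
\begin{proof}
    For $s>0$ we have the Chernoff bound
    \begin{gather*}
        B_N\{\pm(z_i-p_i)\geq\epsilon\}\leq\sigma_s^N,\qquad\sigma_s:=\eup^{-s(\epsilon\pm p_i)}\big(\mu+(\eup^{\pm s}-1)a_i\big).
    \end{gather*}
    Uniformly on $K$, $\wt\sigma_s=\wt\mu+s\big[\pm(\wt a_i-p_i\wt\mu)-\epsilon\wt\mu\big]+O(s^2)$. In a neighbourhood of $0$ in $K$, the bracket is less than $-\epsilon/2$ and $\wt\mu\leq 1$. On the rest of $K$ we have $\sup\wt\mu<1$. So $\max_K\wt\sigma_s<1$ for small $s$, and Lemma~\ref{l-weight}.b) gives \eqref{e-H}. The same lemma shows that $\|\mu^M\|_g=\eup^{o(M)}$.

    Let $k=|\alpha|\geq 1$ and apply $a^\alpha$ to \eqref{e-B} with $N=\lceil k/\epsilon\rceil$. For $M\geq N$ we have $k/M\leq\epsilon$, and the map $z\mapsto(Mz+\alpha)/(M+k)$ changes $d$ by at most $\epsilon$. By Lemma~\ref{l-bern}.b),
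    \begin{gather*}
        a^\alpha|r_\epsilon|\leq\prod_i(p_i+8\epsilon)^{\alpha_i}\Big(\mu^{N+k}|f|+C\sum_{M>N}M^{-2}B_{M+k}\{d\geq 3\epsilon\}|f|\Big).
    \end{gather*}
    By \eqref{e-iter} and \eqref{e-A} the last factor is at most $C\eup^{\epsilon k}w$.
\end{proof}

We want to turn \eqref{e-rem} into a growth bound. Since $\mu$ may be singular, we use the following substitute for a Harnack inequality. Given a basis $y_1,\dots,y_n$ of $\rn$, write $x=\sum_i x^{(i)}y_i$ and
\begin{gather*}
    |x|_*:=\max_i|x^{(i)}|,\qquad W(z,t):=\{x\mid|x-z|_*\leq t\},\qquad\Gamma:=\big\{z\mid\min_iz^{(i)}\geq\tfrac 17|z|_*\big\}.
\end{gather*}

\begin{lemma}\label{l-cover}
    Let $\pi_i$ be a probability measure on $W(y_i,\frac 1{8n})$, $i=1,\dots,n$. For $z\in\Gamma$ and measurable $u\geq 0$,
    \begin{gather*}
        \int_{W(z,1)}u\,dx\leq\sum_{\gamma\in\nat_0^n,\ \max_i\gamma_i\leq 2|z|_*}\ \int_{W(0,3)}\pi^\gamma u\,dx .
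    \end{gather*}
\end{lemma}
\begin{proof}
    We may take the $y_i$ to be the unit vectors. Let $S_1,\dots,S_n$ be independent random walks with step distributions $\pi_1,\dots,\pi_n$. Interpolate them linearly, put $S_i(t):=ty_i$ for $t\leq 0$, and set $\Theta(s):=\sum_iS_i(s_i)$, $s\in\rn$. Then $\Theta(0)=0$ and $\Theta-\mathrm{id}$ is $\frac 18$-Lipschitz for $|\cdot|_*$. By Banach's fixed point theorem there is a random $s$ with $\Theta(s)=z$. From $|s-z|_*\leq\frac 18|s|_*$ we get $|s-z|_*\leq\frac 17|z|_*$, so $0\leq s_i\leq 2|z|_*$. For $\gamma_i:=\lfloor s_i\rfloor$ we have $\Theta(\gamma)\in W(z,2)$. For each deterministic $\gamma$ the law of $\Theta(\gamma)$ is $\pi^\gamma$. Hence $\sum_\gamma\pi^\gamma(W(z,2))\geq 1$, with the range of summation as in the statement. It remains to note that $\int_{W(0,3)}\pi^\gamma u\,dx\geq\pi^\gamma(W(z,2))\int_{W(z,1)}u\,dx$.
\end{proof}

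If $\{\psi=0\}=\{0\}$, then $\supp\mu$ contains a basis $y_1,\dots,y_n$. We fix it and choose the decomposition
\begin{gather}\label{e-dec}
    a_0(dy):=\tfrac 13\eup^{-|y|^2}\mu(dy),\quad a_i:=\tfrac 13\mu|_{W(y_i,\frac 1{8n})}\ \ (1\leq i\leq n),\quad a_{n+1}:=\mu-\sum_{i=0}^na_i .
\end{gather}
All these measures are positive and non-zero. We define $p_i$, $\pi_i$, $z^0$ as in Lemma~\ref{l-rem}, and $b_i:=\mu-a_i=\sum_{j\neq i}p_j\pi_j$.

\begin{proposition}\label{p-growth}
    Assume \eqref{e-P} and let $f\geq -g$ be $\mu$-harmonic. For every $\delta>0$ there is some $\epsilon(\delta)\in(0,1)$ such that for each $\epsilon\leq\epsilon(\delta)$
    \begin{gather}\label{e-growth}
        \int\eup^{-\delta|x|}\,\pi^\alpha|r_\epsilon|(x)\,dx\leq C\eup^{\delta|\alpha|},\qquad\alpha\in\nat_0^{n+2}.
    \end{gather}
\end{proposition}
\begin{proof}
    Write $r=r_\epsilon$ and $\vartheta=c_1\epsilon$. Lemma~\ref{l-cover} and \eqref{e-rem} give
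    \begin{gather}\label{e-cone}
        \int_{W(z,1)}\pi^\alpha|r|\,dx\leq C\eup^{\vartheta(|\alpha|+3n|z|_*)},\qquad z\in\Gamma .
    \end{gather}
    To reach the other points, we run the walk until it makes a step with label $i\in\{1,\dots,n\}$. Let $\epsilon$ be so small that $(1-p_i)\eup^\vartheta<1$. We have $r=\sum_{l<N}a_ib_i^lr+b_i^Nr$, and $b_i^N|r|\to 0$ by \eqref{e-rem}. Hence $|r|\leq\pi_i\sigma_i|r|$, where $\sigma_i:=p_i\sum_{l\geq 0}b_i^l$ is a mixture $\sum_\gamma c_\gamma\pi^\gamma$ with
    \begin{gather*}
        \sum_\gamma c_\gamma\eup^{\vartheta|\gamma|}=\frac{p_i}{1-(1-p_i)\eup^\vartheta}=:m_i .
    \end{gather*}
    By iteration, $|r|\leq(\pi_1\cdots\pi_n)^k(\sigma_1\cdots\sigma_n)^k|r|$. Given $z\in\rn$, take $k=\lceil 2|z|_*\rceil$. If $y$ is in the support of $(\pi_1\cdots\pi_n)^k$, then all coordinates of $z+y$ lie in $[\frac 38k,\frac{13}8k]$. So $z+y\in\Gamma$ and $|z+y|_*\leq 2k$, and \eqref{e-cone} yields
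    \begin{gather*}
        \int_{W(z,1)}\pi^\alpha|r|\,dx\leq C\eup^{\vartheta|\alpha|}\big(\eup^{6n\vartheta}m_1\cdots m_n\big)^{2|z|_*+1},\qquad z\in\rn .
    \end{gather*}
    As $\epsilon\to 0$, we have $\vartheta\to 0$ and $m_i\to 1$. This proves \eqref{e-growth}.
\end{proof}

\section{An analytic argument}\label{sec-ana}

The function $r_\epsilon$ need not be a tempered distribution. As in Matsuzawa's approach to hyperfunctions \cite{matsuzawa}, we replace its Fourier transform by a solution of the heat equation. If $\int\eup^{-\delta|x|}|r|\,dx<\infty$, then
\begin{gather*}
    U_r(\tau,\xi):=\int r(x)\,\eup^{-\tau|x|^2-\iup\xi\cdot x}\,dx,\qquad\tau>0,\ \xi\in\rn,
\end{gather*}
satisfies $\partial_\tau U_r=\Delta_\xi U_r$ and $|U_r|\leq C\eup^{\delta^2/(4\tau)}$.

\begin{lemma}\label{l-pw}
    Let $0<\delta\leq s$ and $\int\eup^{-\delta|x|}|r|\,dx<\infty$. If $|U_r(\tau,\xi)|\leq C\eup^{-\delta^2/\tau}$ for all $\tau>0$ and $|\xi|\geq 2s$, then $r\in\Ecal_{5s}$.
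\end{lemma}
\begin{proof}
    Let $\theta$ be smooth, supported in $\{|\xi|\leq 3s\}$ and equal to $1$ on $\{|\xi|\leq 2s\}$. Define the entire functions
    \begin{gather*}
        F_\tau(z):=(2\pi)^{-n}\eup^{\tau z\cdot z}\int\theta(\xi)\,U_r(\tau,\xi)\,\eup^{\iup\xi\cdot z}\,d\xi .
    \end{gather*}
    The heat equation and integration by parts give
    \begin{gather*}
        \partial_\tau F_\tau(z)=(2\pi)^{-n}\eup^{\tau z\cdot z}\int(\Delta\theta+2\iup z\cdot\nabla\theta)(\xi)\,U_r(\tau,\xi)\,\eup^{\iup\xi\cdot z}\,d\xi .
    \end{gather*}
    The integrand vanishes for $|\xi|<2s$, so $|\partial_\tau F_\tau(z)|\leq C(1+|z|)\eup^{\tau|z|^2+3s|z|}$. Thus $F_\tau$ converges locally uniformly to an entire function $F_0$ as $\tau\to 0$. Comparing $F_0(z)$ with $F_\tau(z)$ for $\tau=\delta/|z|$, we find $|F_0(z)|\leq C\eup^{(3s+2\delta)|z|}$. For $\phi\in C_c^\infty(\rn)$,
    \begin{gather*}
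        \int(r-F_\tau)\,\eup^{-\tau|x|^2}\phi\,dx=(2\pi)^{-n}\int(1-\theta(\xi))\,U_r(\tau,\xi)\Big(\int\phi(x)\eup^{\iup\xi\cdot x}dx\Big)d\xi\xrightarrow[\tau\to 0]{}0 .
    \end{gather*}
    Hence $r=F_0$ a.e.
\end{proof}

We now use the measure $a_0$ from \eqref{e-dec}. The function $\psi_0(\zeta):=\int(1-\eup^{\iup\zeta\cdot y})\,a_0(dy)$ is entire. It is $1$-Lipschitz on $\{|\Im\zeta|\leq 1\}$, because $t\eup^{t-t^2}\leq 1$ for $t\geq 0$. For real $\xi$ put
\begin{gather*}
    \rho(\xi):=\Re\psi_0(\xi)=\frac 12\int|1-\eup^{\iup\xi\cdot y}|^2\,a_0(dy).
\end{gather*}
The function $\sqrt\rho$ is even, continuous and subadditive. It is strictly positive off the origin, since $a_0$ is equivalent to $\mu$.

\begin{lemma}\label{l-fbi}
    In the setting of Proposition~\ref{p-growth}, let $\delta\leq 1$ and $\epsilon\leq\epsilon(\delta)$. Then $|U_{r_\epsilon}(\tau,\xi)|\leq C\eup^{-\delta^2/\tau}$ for all $\tau>0$ and all $\xi$ with $\rho(\xi)\geq 7\delta$.
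\end{lemma}
\begin{proof}
    Let $r=r_\epsilon$, $t>0$ and $G(x):=\eup^{-\tau|x|^2-\iup\xi\cdot x}$. Since $r=E_t[\mu]r=E_t[a_0]E_t[b_0]r$, Fubini's theorem and \eqref{e-growth} give
    \begin{gather*}
        U_r(\tau,\xi)=\int\big(G*E_t[a_0]\big)(x)\,E_t[b_0]r(x)\,dx,\qquad\int\eup^{-\delta|x|}E_t[b_0]|r|\,dx\leq C\eup^{2\delta t}.
    \end{gather*}
    Moreover,
    \begin{gather*}
        \big(G*E_t[a_0]\big)(x)=(4\pi\tau)^{-n/2}\int_\rn\exp\Big(-\frac{\theta\cdot\theta}{4\tau}-\iup(\xi+\theta)\cdot x-t\psi_0(\xi+\theta)\Big)\,d\theta .
    \end{gather*}
    Shift the contour from $\theta$ to $\theta-\iup\delta x/|x|$. On the new contour $\Re\psi_0\geq\rho(\xi)-|\theta|-\delta$. Using $t|\theta|\leq|\theta|^2/(8\tau)+2t^2\tau$, we obtain
    \begin{gather*}
        \big|\big(G*E_t[a_0]\big)(x)\big|\leq 2^{n/2}\exp\Big(-\delta|x|+\frac{\delta^2}{4\tau}+2t^2\tau-t(\rho(\xi)-\delta)\Big).
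    \end{gather*}
    If $\rho(\xi)\geq 7\delta$, this gives $|U_r(\tau,\xi)|\leq C\exp\big(\delta^2/(4\tau)+2t^2\tau-4\delta t\big)$. Take $t=\delta/\tau$.
\end{proof}

The set $\{\rho<7\delta\}$ may be unbounded for every $\delta$, so we still need a uniform estimate there. The key point is that, by subadditivity, each point of this set is surrounded by a small sphere on which Lemma~\ref{l-fbi} applies. We also use the Paley--Wiener--Schwartz theorem in the following form: an element of $\Ecal_s$ which is polynomially bounded on $\rn$ is the Fourier transform of a distribution supported in $\{|\xi|\leq s\}$.

\begin{theorem}\label{t-rep}
    Assume \eqref{e-mom} and \eqref{e-P}; for subexponential $g$ the latter just says $\{\psi=0\}=\{0\}$. Let $f\geq -g$ be a weak solution of $\Lcal_\psi f=0$. There is a unique positive measure $\kappa$ on $\Lambda\setminus\{0\}$ such that, for every $s>0$, the following integral is finite for all $x$ and
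    \begin{gather}\label{e-rep}
        f-\int_{|\lambda|>s}\eup^{\lambda\cdot x}\,\kappa(d\lambda)\in\Ecal_s .
    \end{gather}
    In particular, $f$ extends to an entire function, and $f\in\Ecal_0$ if $\kappa=0$.
\end{theorem}
\begin{proof}
    By Lemma~\ref{l-red}, the results of Section~\ref{sec-prob} apply to $f$. Let $\kappa_\epsilon$ be the measure which represents $h_\epsilon$ in Theorem~\ref{t-deny}. For $\epsilon'<\epsilon$, the function $h':=h_{\epsilon'}-h_\epsilon=r_\epsilon-r_{\epsilon'}$ is positive and $\mu$-harmonic, so uniqueness gives $\kappa_{\epsilon'}\geq\kappa_\epsilon$. If $\epsilon\leq\epsilon(\delta)$, then $\int\eup^{-\delta|x|}h'\,dx<\infty$ by \eqref{e-growth}, and Tonelli's theorem shows that
    \begin{gather}\label{e-supp}
        \kappa_{\epsilon'}-\kappa_\epsilon\text{ is carried by }\{|\lambda|\leq\delta\}.
    \end{gather}

    Fix $s>0$. Choose $0<\delta<\min\{s,1\}$ with $28\delta\leq\min_{|\theta|=s}\rho(\theta)$, and put $\epsilon=\epsilon(\delta)$, $r=r_\epsilon$. We claim that
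    \begin{gather}\label{e-claim}
        |U_r(\tau,\xi_0)|\leq C_0\eup^{-\delta^2/\tau}\quad\text{for all }\tau>0,\ |\xi_0|\geq 2s,
    \end{gather}
    where $C_0$ is the constant from Lemma~\ref{l-fbi}. We may assume $\rho(\xi_0)<7\delta$. Let $V$ be the closed ball with centre $\xi_0$ and radius $s$. For $\xi\in\partial V$,
    \begin{gather*}
        \sqrt{\rho(\xi)}\geq\sqrt{\rho(\xi-\xi_0)}-\sqrt{\rho(\xi_0)}\geq\sqrt{7\delta},
    \end{gather*}
    so $|U_r|\leq C_0\eup^{-\delta^2/\tau}$ on $\partial V$. Since $|\xi|\geq s$ on $V$, there is some $\delta'\in(0,\delta]$ with $\rho\geq 7\delta'$ on $V$. Take $\epsilon'<\min\{\epsilon,\epsilon(\delta')\}$ and write $r=r_{\epsilon'}+h'$. By Lemma~\ref{l-fbi} and \eqref{e-supp} there is a constant $C'$, which may depend on $\xi_0$, such that
    \begin{gather*}
        \sup_{\xi\in V}|U_r(\tau,\xi)|\leq C'\eup^{-(\delta')^2/\tau}+C'\tau^{-n/2}\eup^{(\delta^2-s^2)/(4\tau)}\xrightarrow[\tau\to 0]{}0 .
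    \end{gather*}
    Thus $U_r$ solves the heat equation in $(0,\tau]\times V$ with initial value $0$. The maximum principle, applied to $\Re(\omega U_r)$ for all $|\omega|=1$, proves \eqref{e-claim}. Lemma~\ref{l-pw} now gives $r\in\Ecal_{5s}$.

    Let $\kappa$ be the restriction to $\Lambda\setminus\{0\}$ of the increasing limit $\lim_{\epsilon'\downarrow 0}\kappa_{\epsilon'}$. By \eqref{e-supp}, $\kappa=\kappa_\epsilon$ on $\{|\lambda|>\delta\}$. Hence
    \begin{gather*}
        f-\int_{|\lambda|>5s}\eup^{\lambda\cdot x}\,\kappa(d\lambda)=r+\int_{|\lambda|\leq 5s}\eup^{\lambda\cdot x}\,\kappa_\epsilon(d\lambda)\in\Ecal_{5s},
    \end{gather*}
    which is \eqref{e-rep}, as $s$ is arbitrary. If $\kappa'$ is another such measure, then the Fourier transform of the finite signed measure $\I_{\{|\lambda|>s\}}(\kappa-\kappa')$ is in $\Ecal_s$. By the Paley--Wiener--Schwartz theorem this measure vanishes, for every $s>0$.
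\end{proof}

\section{The one-dimensional case}\label{sec-one}

Lemma~\ref{l-top} fails on the line, as Brownian motion shows. Instead of \eqref{e-P} we can use Carleman's classical method of continuing the two one-sided Laplace transforms of $f$ into each other. Throughout this section
\begin{gather}\label{e-one}
    \begin{gathered}
    n=1,\quad K=[\eta_-,\eta_+],\quad Z_g=\{0\},\quad f\geq -g\text{ is a weak solution,}\\
    \text{and either }|f|\leq g\text{ or }\Lambda=\{0\}.
    \end{gathered}
\end{gather}
We replace $\mu$ by its normalized restriction to $\real\setminus\{0\}$. This changes neither the harmonic functions nor the set $\{\wt\mu=1\}$. For $R>1$ let $a$ be the restriction of $\mu$ to $\{1/R\leq|y|\leq R\}$, and $b:=\mu-a$. Then $\|b\|_g\to 0$ as $R\to\infty$.

\begin{lemma}\label{l-tail}
    \textup{a)} For each $\theta\in(0,1)$ and each sufficiently large $R$ we have $b^k|f|\leq C\theta^kw$, $k\in\nat_0$.

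    \textup{b)} There is some $c>0$ such that $\int\eup^{-c|x|}w\,dx<\infty$.
\end{lemma}
\begin{proof}
    Both assertions are clear if $|f|\leq g$, so assume $\Lambda=\{0\}$.

    a) Choose $m\in\nat$ such that $\epsilon:=1/(6m)$ satisfies $13\epsilon\leq\theta$. We use Proposition~\ref{p-split} with $(a_1,a_2)=(a,b)$ and $z^0=(1,0)$, so that $d(z)=z_2$ on $\Sigma$. For large $R$ we have $\|b\|_g\leq\theta$, and
    \begin{gather*}
        \|B_N\{d\geq\epsilon\}\|_g\leq\big(2\|\mu\|_g\|b\|_g^\epsilon\big)^N
    \end{gather*}
    is summable. Let $k\geq 6$ and apply $b^k$ to \eqref{e-B} with $N=mk$. For $M\geq N$ we have $k/M\leq 6\epsilon$. The map $z_2\mapsto(Mz_2+k)/(M+k)$ increases $z_2$, and for $M=N$ its values are at least $1/(m+1)\geq 3\epsilon$. So all sets $A'$ arising from Lemma~\ref{l-bern}.b) lie in $\{d\geq 3\epsilon\}$, and \eqref{e-A} gives $b^k|r_\epsilon|\leq C(13\epsilon)^kw$. By Theorem~\ref{t-deny}, $h_\epsilon$ is constant, so $b^kh_\epsilon\leq C\theta^k$.

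    b) By symmetry we may assume that there is a point $y_1>0$ in $\supp\mu$. Apply Lemma~\ref{l-cover} to $u=w$, with $\Gamma=[0,\infty)$ and a normalized restriction $\pi_1\leq C\mu$ of $\mu$. By \eqref{e-iter} we get $\int_{W(z,1)}w\,dx\leq C\eup^{cz}$ for $z\geq 0$. If $\mu$ charges $(-\infty,0)$, the same argument works for $z\leq 0$. Otherwise $a$ is carried by $[1/R,R]$. Part a) with $\theta=\frac 12$ gives $f=\sum_lab^lf$, hence
    \begin{gather*}
        |f|\leq a^k\Big(\sum_{l\geq 0}b^l\Big)^k|f|\leq C2^ka^kw,\qquad k\in\nat .
    \end{gather*}
    For $z<0$ and $k=\lceil R|z|\rceil$ we have $z+\supp a^k\subset[0,kR]$. Thus $\int_{W(z,1)}|f|\,dx\leq C2^k\eup^{ckR}$, which is again an exponential bound.
\end{proof}

\begin{lemma}\label{l-lines}
    There are $c_0>0$ and $0<\xi_j\uparrow\infty$ such that $|1-\wt\mu|\geq c_0$ on all segments $K\pm\iup\xi_j$.
\end{lemma}
\begin{proof}
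    Choose $t_j\uparrow\infty$ such that $\eup^{\iup t_jy}$ converges weak-$*$ in $L^\infty(\mu)$ to some $v(y)$. The map $\zeta\mapsto\eup^{\zeta y}\in L^1(\mu)$ is continuous on the strip $K+\iup\real$. Therefore $\wt\mu(\zeta+\iup t_j)\to G(\zeta):=\int\eup^{\zeta y}v(y)\,\mu(dy)$ uniformly on compact subsets of the strip. Since $\mu(\{0\})=0$, we have $G\not\equiv 1$ on $\iup\real$.

    There is some $\xi$ such that $G\neq 1$ everywhere on $K+\iup\xi$. This is clear if $K=\{0\}$. Otherwise $1-G$ is holomorphic in the open strip and has countably many zeros there. By the reflection principle, its zeros on each boundary line form a closed, nowhere dense set. So Baire's theorem provides $\xi$. Take $\xi_j:=\xi+t_j$ for large $j$, and use $\wt\mu(\overline\zeta)=\overline{\wt\mu(\zeta)}$.
\end{proof}

\begin{theorem}\label{t-one}
    Under the assumptions \eqref{e-mom} and \eqref{e-one} we have $f\in\Ecal_0$.
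\end{theorem}
\begin{proof}
    Let $s_+$ be the infimum of all $s$ with $\int_0^\infty\eup^{-sx}w\,dx<\infty$, and $s_-$ the supremum of all $s$ with $\int_{-\infty}^0\eup^{-sx}w\,dx<\infty$. These numbers are finite by Lemma~\ref{l-tail}.b). For $g$ in place of $w$ they would be $\eta_\pm$, by Lemma~\ref{l-weight}; so $s_-\leq\eta_-$ and $\eta_+\leq s_+$. For $|u|\leq Cw$ put
    \begin{gather*}
        F_+[u](\zeta):=\int_0^\infty\eup^{-\zeta x}u(x)\,dx,\qquad F_-[u](\zeta):=-\int_{-\infty}^0\eup^{-\zeta x}u(x)\,dx
    \end{gather*}
    on the half-planes $\Re\zeta>s_+$ and $\Re\zeta<s_-$, respectively.

    Take $\theta$ and $R$ as in Lemma~\ref{l-tail}.a). The functions $f_k:=b^kf$ are $\mu$-harmonic, so $f_{k+1}=f_k-af_k$. For both signs this gives
    \begin{gather*}
        F_\pm[f_{k+1}]=(1-\wt a)F_\pm[f_k]+J_k,\qquad J_k(\zeta):=\int\!\!\int_0^y\eup^{\zeta(y-x)}f_k(x)\,dx\,a(dy).
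    \end{gather*}
    The functions $\wt a$ and $J_k$ are entire. Since $|f_k|\leq C\theta^kw$, we have $|J_k|\leq C\theta^k$ on any fixed vertical strip, and $F_\pm[f_k](\zeta)=O(\theta^k)$. Hence, in the respective half-planes,
    \begin{gather}\label{e-cont}
        F_\pm[f]=-\sum_{k\geq 0}\frac{J_k}{(1-\wt a)^{k+1}}\quad\text{on }\Omega:=\{\zeta\in\comp\mid|1-\wt a(\zeta)|>2\theta\}.
    \end{gather}
    The series is holomorphic on all of $\Omega$, and it is bounded on the intersection of $\Omega$ with any vertical strip.

    We show that $s_\pm=\eta_\pm$. This is clear if $|f|\leq g$. Suppose that $\Lambda=\{0\}$ and $s_+>\eta_+$. Then $s_+$ is the abscissa of convergence of $F_+[f+g]$. By Landau's theorem \cite[Chapter II, Theorem 5b]{widder}, the Laplace transform of a positive function is singular at its abscissa of convergence. So $s_+$ is a singular point of $F_+[f+g]$, and hence of $F_+[f]$. On the other hand, as $R\to\infty$, $\wt a(s_+)$ increases to $\wt\mu(s_+)\in(0,\infty]$, and this limit is not $1$. Thus $s_+\in\Omega$ for small $\theta$ and large $R$, contradicting \eqref{e-cont}. The argument for $s_-$ is the same.

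    On $K+\iup\real$ we have $|\wt a-\wt\mu|\leq\|b\|_g$. Hence every compact subset of $(K+\iup\real)\setminus\{0\}$ is contained in $\Omega$ for suitable $\theta$ and $R$. Applying this to horizontal segments, we see from \eqref{e-cont} that $F_+[f]$ continues to $\comp\setminus(-\infty,0]$, that $F_-[f]$ continues to $\comp\setminus[0,\infty)$, and that both continuations agree off the real axis. They define a holomorphic function $F$ on $\comp\setminus\{0\}$.

    By Lemma~\ref{l-lines} we can fix $\theta$ and $R$ such that $|1-\wt a|\geq 3\theta$ on all segments $K\pm\iup\xi_j$. As $\wt a$ is Lipschitz on vertical strips, there is some $\delta>0$ such that all segments $[\eta_--\delta,\eta_++\delta]\pm\iup\xi_j$ lie in $\Omega$. So $F$ is uniformly bounded on them. It is also bounded for $\Re\zeta\geq\eta_++\delta$ and for $\Re\zeta\leq\eta_--\delta$. The maximum principle, applied to the rectangles between consecutive segments, shows that $F$ is bounded near infinity. Since $F(s)\to 0$ as $s\to+\infty$, we get $F(\zeta)=\sum_{k\geq 0}c_k\zeta^{-k-1}$ for all $\zeta\neq 0$, and $|c_k|^{1/k}\to 0$. By the uniqueness of the Laplace transform, $f(x)=\sum_kc_kx^k/k!$ a.e.\ on both half-lines. This function is in $\Ecal_0$.
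\end{proof}

\section{The Liouville properties}\label{sec-liou}

We can now prove parts a) and b) of the theorem stated in the introduction.

\begin{theorem}[Liouville]\label{t-main}
    Let $g$ be a weight satisfying \eqref{e-mom}. All weak solutions with $|f|\leq g$ are in $\Ecal_0$ if, and only if, $Z_g=\{0\}$. All weak solutions with $f\geq -g$ are in $\Ecal_0$ if, and only if, $Z_g=\{0\}$ and $\Lambda=\{0\}$.
\end{theorem}
\begin{proof}
    If $\psi(-\iup\zeta)$ is defined, then $\int\eup^{\zeta\cdot x}\Lcal_\psi^*\phi\,dx=-\psi(-\iup\zeta)\int\eup^{\zeta\cdot x}\phi\,dx$. So every zero $\xi-\iup\eta\neq 0$ of $\psi$ yields the weak solution $f(x)=\eup^{\eta\cdot x}\cos(\xi\cdot x)$, which is not in $\Ecal_0$. It satisfies $|f|\leq g$ if $\eta\in K$, and $f\geq 0$ if $\xi=0$. Thus the conditions are necessary.

    For $n=1$, sufficiency is Theorem~\ref{t-one}. Let $n\geq 2$, $Z_g=\{0\}$, and let $f\geq -g$ be a weak solution. By Lemma~\ref{l-top} we can apply Theorem~\ref{t-rep}, and we have to show that $\kappa=0$. This is trivial if $\Lambda=\{0\}$. Suppose that $|f|\leq g$ and $\kappa\neq 0$. The set $\Lambda\setminus\{0\}$ does not meet the compact convex set $K$. Hence there are a unit vector $\theta$ and $s>0$ such that $\kappa(\{\lambda\mid\lambda\cdot\theta>H(\theta)+3s\})>0$. Since $H\geq 0$, \eqref{e-rep} gives, with some $c>0$,
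    \begin{gather*}
        f(x)\geq c\,\eup^{(H(\theta)+3s)t}-C\eup^{2st}\quad\text{for }t>0,\ |x-t\theta|\leq 1 .
    \end{gather*}
    This contradicts $f(x)\leq g(x)\leq Cg(t\theta)=\eup^{(H(\theta)+o(1))t}$.
\end{proof}

For polynomial weights we can let $s\to 0$ in \eqref{e-rep} after compensating the integral. This includes part c) of the main theorem.

\begin{theorem}\label{t-poly}
    Let $g(x)=(1+|x|)^\beta$, $\beta\geq 0$, and $k:=2\lfloor\beta\rfloor+2$. Assume \eqref{e-mom} and $\{\psi=0\}=\{0\}$. If $f\geq -g$ is a weak solution, then the measure $\kappa$ from Theorem~\ref{t-rep} satisfies $\int_{|\lambda|\leq 1}|\lambda|^k\,\kappa(d\lambda)<\infty$, and there is a polynomial $P$ of degree less than $k$ such that
    \begin{gather}\label{e-poly}
        f(x)=P(x)+\int_{\Lambda\setminus\{0\}}\Big(\eup^{\lambda\cdot x}-\I_{\{|\lambda|\leq 1\}}\sum_{j<k}\frac{(\lambda\cdot x)^j}{j!}\Big)\,\kappa(d\lambda).
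    \end{gather}
    If $\Lambda=\{0\}$, then $f$ is a polynomial of degree at most $2\lfloor\beta\rfloor$.
\end{theorem}
\begin{proof}
    We begin with a standard remark. If $u\in\Ecal_\delta$, $\delta>0$, then Cauchy's estimates give $|\partial^\alpha u(x)|\leq C_x(2\delta)^{|\alpha|}$. So for $m$ holomorphic near the polydisc $D_\delta:=\{\max_j|\zeta_j|\leq 4\delta\}$, the series $m(\partial)u:=\sum_\alpha\partial^\alpha m(0)\,\partial^\alpha u/\alpha!$ converges absolutely, and
    \begin{gather}\label{e-calc}
        |m(\partial)u(x)|\leq 2^nC_x\sup\nolimits_{D_\delta}|m| .
    \end{gather}
    The map $m\mapsto m(\partial)$ is multiplicative, and $\wt\sigma(\partial)u=\sigma u$ for compactly supported $\sigma$.

    We work with the continuous version of $f$. Let $\pi_1,\dots,\pi_n$ come from \eqref{e-dec}, and put $A:=\sum_{i=1}^nc_i(\pi_i-\delta_0)$ with arbitrary $c_i\in\real$. By \eqref{e-iter} and continuity, $|A^jf|\leq C^jw$ everywhere. Hence $\eup^{\iup sA}f$ is continuous, and for fixed $x$ the function $\Phi(s):=\eup^{\iup sA}f(x)$ is entire and of exponential type.

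    On $\mu$-harmonic functions, $A$ acts like the measure $\sum_ic_i(\pi_i-\mu)=v(y)\,\mu(dy)$, where $v$ is real and bounded. Therefore $\eup^{\iup sA}f=\eup^{-s^2}\exp(\sigma)f$ with $\sigma(dy):=(s^2+\iup sv(y))\,\mu(dy)$. For real $s$ we have $|s^2+\iup sv|\leq s^2+c$, where $c:=\frac 12\|v\|_\infty^2$. So \eqref{e-iter} gives
    \begin{gather*}
        |\eup^{\iup sA}f|\leq 2\eup^c\,\|E_{s^2+c}[\mu]\|_g\,w .
    \end{gather*}
    Moreover, $\|\mu^N\|_g=o(N^{k/2})$. For $\beta\geq 1$ this follows from Minkowski's inequality and $\beta<k/2$. For $\beta<1$ we use $\|\mu^N\|_g\leq 1+(RN)^\beta+N\int_{|y|>R}|y|^\beta\,\mu(dy)$ with arbitrary $R$. We conclude that $\Phi(s)=o(|s|^k)$ as $s\to\pm\infty$. By the Paley--Wiener--Schwartz theorem, $\Phi(s)=\langle T,\eup^{\iup st}\rangle$ for a compactly supported distribution $T$ in the variable $t\in\real$.

    Insert \eqref{e-rep}, with $\delta\leq 1$ in place of $s$, into the definition of $\Phi$. The function $\wt A$ is bounded on $\Lambda$, and the integral contributes $\int_{|\lambda|>\delta}\eup^{\iup s\wt A(\lambda)}\eup^{\lambda\cdot x}\,\kappa(d\lambda)$. By \eqref{e-calc}, the remaining part of $\Phi$ has type at most $\sup_{D_\delta}|\wt A|=O(\delta)$, so it corresponds to a distribution supported in $\{|t|\leq O(\delta)\}$. As $\delta$ is arbitrary, $T$ coincides on $\real\setminus\{0\}$ with the image of $\eup^{\lambda\cdot x}\kappa(d\lambda)$ under $\wt A$. With the cut-off function $\chi$ from Section~\ref{sec-prob},
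    \begin{gather*}
        A^kf(x)=\langle T,t^k\rangle=\langle T,t^k\chi(t/\epsilon)\rangle+\int\wt A(\lambda)^k\big(1-\chi(\wt A(\lambda)/\epsilon)\big)\eup^{\lambda\cdot x}\,\kappa(d\lambda).
    \end{gather*}
    Write $t^k\chi(t)=\int\eup^{\iup st}\omega(s)\,ds$ with a Schwartz function $\omega$. The first term on the right equals $\epsilon^k\int\Phi(s/\epsilon)\omega(s)\,ds$, which tends to $0$ as $\epsilon\to 0$. Since $k$ is even, monotone convergence yields
    \begin{gather}\label{e-Ak}
        A^kf(x)=\int\wt A(\lambda)^k\,\eup^{\lambda\cdot x}\,\kappa(d\lambda).
    \end{gather}

    The mean vectors of $\pi_1,\dots,\pi_n$ lie in the sets $W(y_i,\frac 1{8n})$, so they are linearly independent. Thus the functions $\wt\pi_i-1$ are holomorphic coordinates near $0\in\comp^n$. Taking $A=\pi_i-\delta_0$ and $x=0$ in \eqref{e-Ak}, we get $\int_{|\lambda|\leq 1}|\lambda|^k\,\kappa(d\lambda)<\infty$. Hence \eqref{e-poly} defines a function $P$, and \eqref{e-rep} shows that $P\in\Ecal_s$ for all $s>0$. Since $A^k$ annihilates polynomials of degree less than $k$, \eqref{e-Ak} gives $A^kP=0$. This holds for all $c_1,\dots,c_n$, so $\prod_i(\pi_i-\delta_0)^{\alpha_i}P=0$ whenever $|\alpha|=k$. Near $0$, every monomial of degree $k$ is a combination of the products $\prod_i(\wt\pi_i-1)^{\alpha_i}$, $|\alpha|=k$, with holomorphic coefficients. By the initial remark, all derivatives of $P$ of order $k$ vanish.

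    If $\Lambda=\{0\}$, then $f=P$. The number $k-1$ is odd and exceeds $\beta$, so $f\geq -g$ excludes the degree $k-1$.
\end{proof}

\section{Further notes and complements}\label{sec-notes}

We close with some examples which show that the results are sharp.

\begin{example}
\textbf{a)} \emph{The degree $2\lfloor\beta\rfloor$ is attained.} Let $n=2$ and $\psi(\xi)=\psi_1(\xi_1)-\iup\xi_2$, where $\psi_1(t):=\int(1-\cos ty)\,\eup^{-\sqrt{|y|}}\,dy$. All moments of $\nu$ are finite, and $\{\psi=0\}=\Lambda=\{0\}$. The functions $\exp(\iup tx_1+x_2\psi_1(t))$, $t\in\real$, solve the equation, and so does, for $m:=\lfloor\beta\rfloor$, the real polynomial
\begin{gather*}
    f(x):=(-\iup\partial_t)^{2m}\,\eup^{\iup tx_1+x_2\psi_1(t)}\big|_{t=0}=x_1^{2m}+\sum_{j\geq 1,\ i+2j\leq 2m}c_{ij}x_1^ix_2^j .
\end{gather*}
By Young's inequality $f(x)\geq -C(1+|x_2|)^m$. So a one-sided bound permits twice the degree of a two-sided one.

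\medskip
\textbf{b)} \emph{The measure $\kappa$ can be infinite.} Let $\Lcal_\psi=\partial_1^2+\partial_2$ on $\real^2$ and $0<\beta<1$. The function
\begin{gather*}
    f(x):=\int_0^1\big(\eup^{sx_1-s^2x_2}-1\big)\,s^{-1-\beta}\,ds\geq -\int_0^\infty\min\{1,2s|x|\}\,s^{-1-\beta}\,ds=-C|x|^\beta
\end{gather*}
is a solution, and $\kappa$ is the image of $\I_{(0,1)}(s)s^{-1-\beta}ds$ under $s\mapsto(s,-s^2)$. Hence $f$ is not the sum of a positive solution and an element of $\Ecal_0$. The truncation in \eqref{e-rep} and the compensation in \eqref{e-poly} cannot be avoided.

\medskip
\textbf{c)} \emph{The criterion $\{\psi=0\}=\Lambda=\{0\}$ from \cite{BS} is sufficient for all generators exactly if $g$ is subexponential.} Let $0\neq\eta\in K$. If $n\geq 2$, Brownian motion satisfies this criterion, but $\xi-\iup\eta\in Z_g$ whenever $\xi\perp\eta$ and $|\xi|=|\eta|$. If $n=1$, the exponent $\psi(\xi)=\epsilon\xi^2+1-\cos\xi$ satisfies it, and has bounded jumps. By Hurwitz's theorem $\psi$ has a conjugate pair of non-real zeros which tend to $2\pi$ as $\epsilon\to 0$. For small $\epsilon$, one of them is in $Z_g$.
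\end{example}

If $n\geq 2$, the harmonic function $\Re\cos\sqrt{x_1+\iup x_2}$ shows that $\Ecal_0$ cannot be replaced by the polynomials in Theorem~\ref{t-main}. On the line one might expect more, since for $g(x)=(1+|x|)^\beta$ and $\{\psi=0\}=\{0\}$ all solutions $|f|\leq g$ are affine, see \cite{BSS}. This does not extend to general weights. The construction below is modelled on the approximation of operators with connected spectrum by nilpotent ones, cf.\ \cite{herrero}.

\begin{proposition}\label{p-exotic}
    There are a L\'evy process on $\real$ with increasing paths and $\{\psi=0\}=\Lambda=\{0\}$, a subexponential weight $g$ satisfying \eqref{e-mom}, and a weak solution $|f|\leq g$ which is not a polynomial.
\end{proposition}
\begin{proof}
    Let $\Ocal$ be the algebra of entire functions of $\zeta\in\comp$. Put $c_i:=2^{-i-2}$ and $\Psi_j(\zeta):=\zeta+\sum_{i=1}^jc_i(\eup^{R_i\zeta}-1)$. We construct numbers $R_j\geq j$, integers $m_j\geq 1$ and nilpotent operators $N_j$ on finite-dimensional complex normed spaces such that the seminorm $\|u\|:=\|u(N_j)\|$ on $\Ocal$ satisfies
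    \begin{gather}\label{e-ind}
        \|\zeta\|>1,\qquad\|\Psi_i\|<2^{1-i}\ \ (0\leq i\leq j),\qquad\|\zeta^{m_i}\|<i^{-m_i}\ \ (1\leq i\leq j).
    \end{gather}
    Let $N_0$ be any nilpotent matrix of norm $3/2$. Given $N_{j-1}$, let $m=m_j$ be the dimension of its space, and choose a basis in which $N_{j-1}$ is strictly triangular. As $R=R_j\to\infty$, we have $\Psi_j(z/R)\to c_j(\eup^z-1)$ locally uniformly. So for large $R$, the rectangle $U:=\{z/R\mid|\Re z|<1,\ |\Im z|<2\pi m\}$ contains distinct zeros $\zeta_1,\dots,\zeta_m$ of $\Psi_j$, and $\sup_U|\Psi_j|<2^{1-j}$. The matrix $D:=N_{j-1}+\operatorname{diag}(\zeta_1,\dots,\zeta_m)$ is diagonalizable, hence $\Psi_j(D)=0$. As $R\to\infty$, $D$ tends to $N_{j-1}$ and $U$ shrinks to $0$. We can therefore fix $R$ such that the submultiplicative norm
    \begin{gather*}
        \|u\|:=\max\big\{\|u(D)\|,\ \sup\nolimits_U|u|\big\}
    \end{gather*}
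    satisfies \eqref{e-ind}, with $\|D\|>1$.

    It remains to pass to a nilpotent operator. There is a linear functional $L$ on $\Ocal$ which depends only on $u(D)$ and satisfies $\|L\|\leq 1<|L(\zeta)|$. It is a linear combination of the evaluations at $\zeta_1,\dots,\zeta_m$. By Cauchy's estimates, the evaluation at $z$ is a holomorphic function of $z\in U$ with values in the dual of $(\Ocal,\|\cdot\|)$. For $z$ near $0$ it lies in the closed span of the functionals $u\mapsto u^{(l)}(0)$, $l\in\nat_0$. Since $U$ is connected, this is true for all $z\in U$. Approximating $L$, we find $M\in\nat$ and a functional $L'$ which vanishes on the closed ideal $\zeta^M\Ocal$ and satisfies $|L'(\zeta)|>\|L'\|$. So the class of $\zeta$ has norm greater than $1$ in $\Ocal/\zeta^M\Ocal$. Let $N_j$ be the multiplication by $\zeta$ on this quotient. Then $\|N_j\|>1$ and $\|u(N_j)\|\leq\|u\|$, which completes the induction.

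    For $j\geq i\geq 1$, \eqref{e-ind} gives $\|N_j\|<2$ and $\|N_j^l\|\leq(2i)^{m_i}i^{-l}$ for all $l$, hence $\|\eup^{zN_j}\|\leq(2i)^{m_i}\eup^{|z|/i}$. Thus $g(x):=\limsup_j\|\eup^{xN_j}\|\geq 1$ is a subexponential weight. From $c_i(\eup^{R_i\zeta}-1)=\Psi_i-\Psi_{i-1}$ we get $g(R_i)\leq 25$. So \eqref{e-mom} holds for the generator
    \begin{gather*}
        \Lcal_\psi u(x)=u'(x)+\sum_{i\geq 1}c_i\big(u(x+R_i)-u(x)\big).
    \end{gather*}
    If $\Re\psi(\xi)=0$, then $\psi(\xi)=-\iup\xi$; and $-\psi(-\iup\eta)$ has the sign of $\eta$ wherever it is defined. Hence $\{\psi=0\}=\Lambda=\{0\}$.

    Choose functionals $L_j$ of norm $1$ on the respective spaces of operators with $L_j(N_j)=\|N_j\|$. By Montel's theorem, a subsequence of the functions $L_j(\eup^{zN_j})$ converges locally uniformly on $\comp$. Let $f$ be the real part of the limit on $\real$. Then $f'(0)\geq 1$, $|f|\leq g$, and
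    \begin{gather*}
        \Big|f'(x)+\sum_{l=1}^ic_l\big(f(x+R_l)-f(x)\big)\Big|\leq 2^{1-i}g(x),\qquad i\in\nat_0 .
    \end{gather*}
    Letting $i\to\infty$, we see that $f$ is a pointwise solution, and by \eqref{e-mom} it is a weak solution. It is not constant, and $|f(R_i)|\leq 25$ while $R_i\to\infty$. So it is not a polynomial.
\end{proof}

\end{document}
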